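\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{On classification of super-integrable systems with a master symmetry
and on systems without integrals of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bi-Hamiltonian construction of Maciejewski, Przybylska and Tsiganov gives
natural planar systems which depend on an arbitrary function. We find all
super-integrable systems in this class, with no bound on the degree of the
integrals, apart from two subclasses which separate in polar coordinates. For
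monomial potentials the classification covers all complex exponents. Every
system in the list has an additional integral of degree at most four, and all
but two have one of degree at most two. We then show that these restrictions
disappear just outside the class. With three degrees of freedom we give natural
maximally super-integrable systems which depend on an arbitrary polynomial and
have no additional quadratic integral. In the plane with a constant magnetic
field we give super-integrable systems for which all additional integrals have
arbitrarily high degree.
\end{abstract}

\section{Introduction}
The purpose of this paper is to decide which of the natural systems
\begin{equation}\label{ham}
H=T+V,\qquad T=p_1p_2,\qquad V=\frac{G(\zeta)}{q_1q_2},\qquad
\zeta=A\ln q_1+B\ln q_2,
\end{equation}
are super-integrable. Here $A,B\in\C$, and $G\not\equiv0$ is an arbitrary germ
of a holomorphic function. By an \emph{integral} we mean a first integral
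polynomial in the momenta, with coefficients holomorphic near some point. Its
degree is the degree in the momenta. A system with $n$ degrees of freedom is
\emph{super-integrable} if it has $2n-1$ functionally independent integrals.

Systems \eqref{ham} are exactly those produced by the construction of
Maciejewski, Przybylska and Tsiganov \cite[Theorem 3.1]{MPT}. Their parameters
are $\alpha=B$ and $\beta=-A$, and we have rescaled their kinetic energy. The
function
\begin{equation}\label{rho}
\rho=Bq_1p_1-Aq_2p_2,\qquad \dot\rho=\{\rho,H\}=(B-A)H,
\end{equation}
generates a master symmetry. For $G=e^\zeta$ we get the monomial
$V=q_1^{A-1}q_2^{B-1}$.

In \cite{MPT} three families of super-integrable monomials were found. They have
one quadratic additional integral and a second one of arbitrarily high degree.
One isolated example with integrals of degrees two, four and six was found as
well. The search started from integrals of degree at most six, so it could not
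tell whether other exponents, or other functions $G$, give further systems.

Later Combot, Maciejewski and Przybylska \cite{CMP} studied the Liouville
integrability of monomials with rational exponents. They reduced it to Moulin
Ollagnier's classification of Lotka--Volterra systems \cite{MO}. That reduction
needs two scaling symmetries, so it is not available for a general $G$.
Necessary conditions for the super-integrability of homogeneous potentials are
given in \cite{MPY}, but they need a proper Darboux point. We use none of these
results. With $\N=\{1,2,\dots\}$, put
\[
\Sigma=\Bigl\{\frac1n : n\in\N\Bigr\}\cup\Bigl\{-\frac{2}{2n-1} : n\in\N\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Assume that $A\neq\pm B$ in \eqref{ham}, or that $V$ is a monomial with
arbitrary complex exponents. The system is super-integrable if and only if,
after a rescaling of $q_1$, $q_2$, $V$ and possibly an exchange of indices, $V$
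appears in the following table.
\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|l|l|}
\hline
1 & $q_2^{b-1}$ & $b\in\C$\\
2 & $q_1q_2^{b-1}+c\,q_2^{b/2-1}$ & $b\in\Sigma$, \ $c\in\{0,1\}$\\
3 & $q_1^{-1/2}q_2^{b-1}$ & $1/b\in\Sigma$\\
4 & $q_1^{-b-1}q_2^{b-1}$ & $b\in\Q\setminus\{0\}$\\
5 & $q_1q_2$, \quad $(q_1q_2)^{-1/2}$ & \\
6 & $q_1^{-2/3}q_2^{-7/3}$, \quad $q_1^{2}q_2^{-7/4}$ & \\
\hline
\end{tabular}
\end{center}
\end{theorem}

The substance of the theorem is that the table is complete, since most of its
entries come from \cite{MPT}. For $A=\pm B$ the system separates in polar
coordinates for every $G$, and there we classify only the monomials.

Rows 1--5 have an additional integral of degree at most two, and row 6 has one
of degree four \cite{MPT}. Hence \emph{in the whole class \eqref{ham}, a
super-integrable system without an additional integral of degree at most two is
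one of the two systems of row 6}.

Another isolated flat system of this kind, with integrals of degrees three and
four, is due to Post and Winternitz \cite{PW}. Kiyohara's metrics on the sphere
have an integral of arbitrarily high degree, and Matveev \cite{Mat} showed that
they have no non-trivial integral of lower degree. He also showed that they are
not super-integrable. We obtain two infinite flat super-integrable families
without additional quadratic integrals.
\begin{itemize}
\item Theorem~\ref{thm:3d} gives natural systems with three degrees of freedom
which depend on an arbitrary polynomial.
\item Theorem~\ref{thm:mag} gives planar systems in a constant magnetic field
with integrals of degrees $2$, $M$, $k$, and with no additional integral of
degree below $\min(M,k)$. Both $M$ and $k$ can be arbitrarily large.
\end{itemize}

The paper is arranged as follows. Section~\ref{sec:gen} contains general facts
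about polynomial integrals. The necessity part of Theorem~\ref{thm:main} is
proved in Sections~\ref{sec:c1}--\ref{sec:c3}, and the sufficiency in
Section~\ref{sec:suf}. The two new families are described in
Section~\ref{sec:hi}. The Appendix recalls two Euler integrals.

\section{First integrals polynomial in the momenta}\label{sec:gen}
In this section $V\not\equiv0$ is an arbitrary potential. Let $\cR_N$ be the
space of integrals of degree at most $N$, and let $L=q_1p_1-q_2p_2$. The
homogeneous parts of an integral $F$ satisfy
\begin{equation}\label{chain}
\{F_j,T\}=-\{F_{j+2},V\}.
\end{equation}
Thus its even and odd parts are integrals. Its highest part, called the
\emph{symbol}, is a Killing tensor, that is, a form in $p_1,p_2,L$ \cite{Th}.

The Killing equation is of finite type. Namely, the derivatives of order $j+1$
of the coefficients of $F_j$ are constant linear combinations of derivatives of
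the coefficients of $\{F_j,T\}$. So $F$ is recovered from a finite jet at one
point by quadratures. It depends continuously on this jet and on $V$, and it
continues analytically along every path along which $V$ does.

\subsection{Counting integrals}
Part (a) below is a version of Ziglin's lemma \cite{Zi}.

\begin{lemma}\label{lem:count}
\textup{(a)} The following are equivalent: $V$ is super-integrable; $\dim\cR_N$
is not $O(N^2)$; there are three integrals with algebraically independent
symbols.

\textup{(b)} If $V$ is super-integrable, then two integrals are functionally
independent on the level $H=0$.

\textup{(c)} Let $V_\varepsilon$ be obtained from a super-integrable $V$ by
affine substitutions in $q_1$ and in $q_2$ and multiplication by a non-zero
constant. If $V_\varepsilon\to V_0$ uniformly on a polydisc, then $V_0$ is
super-integrable.
\end{lemma}
\begin{proof}
(a) Monomials in three independent integrals give $\dim\cR_N\geq cN^3$ with
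$c>0$. Next, $\dim\cR_N$ is the number of lexicographically leading monomials of
symbols of degree at most $N$. If it is not $O(N^2)$, their exponents do not lie
in a plane. Three symbols with linearly independent leading exponents are
algebraically independent. Finally, integrals with independent symbols are
functionally independent.

(b) Restriction to $H=0$ has kernel $H\cR_{N-2}$. By (a) some integral $F$ is
non-constant on this level. It is non-constant on a generic conic
$p_1p_2=-V(q)$ with $q$ fixed, because no non-constant function of $q$ is
conserved. Suppose that all other restricted integrals are locally functions of
$F$. Then they are determined by their values on this conic, which are Laurent
polynomials in $p_1$. This gives $\dim\cR_N-\dim\cR_{N-2}\leq 2N+1$, contrary
to (a).

(c) The dimension of $\cR_N$ is the same for all $V_\varepsilon$. Choose bases
whose determining jets at the centre of the polydisc are orthonormal, and pass
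to a convergent subsequence. The dimension for $V_0$ is then not smaller, and
(a) applies.
\end{proof}

The next lemma is the coupling constant metamorphosis of \cite{HGDR}.

\begin{lemma}\label{lem:dual}
If $V=f_1(q_1)f_2(q_2)$ is super-integrable, then so is the \emph{dual}
potential $1/V$, written in the coordinates $Q_i=\int f_i\,\rmd q_i$. For
monomials with $AB\neq0$ the duality is $(A,B)\mapsto(1/A,1/B)$.
\end{lemma}
\begin{proof}
If $\sum_kF_{N-2k}$ is an integral, then $F[c]=\sum_kc^kF_{N-2k}$ commutes with
$T+cV$. Let $\widetilde H=(T+1)/V=P_1P_2+1/V$. The level $\widetilde H=-c$ is
the level $T+cV=-1$, so $F[-\widetilde H]$ is an integral of $\widetilde H$. A
scaling of the momenta maps this level to $H=-1/c$. For generic $c$ two
integrals are therefore independent on it.
\end{proof}

\subsection{Periods along straight lines}
Take a free motion $q(t)=q(0)+t(p_2,p_1)$ and a loop in the complex $t$-plane
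along which $V$ returns to its initial germ. The period
\[
\widehat V=\oint V(q(t))\,\rmd t
\]
is locally a function of $p_1,p_2,L$. The free flow is canonical and preserves
every Killing tensor $K$. Hence $\{K,\widehat V\}=\oint\{K,V\}\,\rmd t$.

\begin{lemma}\label{lem:per}
\textup{(a)} If $K$ is a symbol of degree $N$, then $\{K,\widehat V\}$ is zero
or a symbol of degree $N-2$.

\textup{(b)} If $V$ is super-integrable, then $\{p_1,\widehat V\}$,
$\{p_2,\widehat V\}$ and $\{L,\widehat V\}$ are rational in $p_1,p_2,L$. They
vanish if the loop $q(t)$ is contractible in a domain in which $V$ continues
along every path.
\end{lemma}
\begin{proof}
Let $F^*$ be the continuation along the loop of an integral $F$ with symbol $K$.
Then $F-F^*$ is an integral of degree at most $N-2$. By \eqref{chain} its part
of degree $N-2$ is $\{K,\widehat V\}$. For a contractible loop $F^*=F$. To get
(b), apply Cramer's rule to
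\[
\{K,\widehat V\}=K_{p_1}\{p_1,\widehat V\}+K_{p_2}\{p_2,\widehat V\}
+K_L\{L,\widehat V\}
\]
with three algebraically independent symbols $K$.
\end{proof}

\subsection{Equations of motion}
For system \eqref{ham} we put $x=q_1p_1$, $y=q_2p_2$, $z=e^\zeta$ and
$w=q_1q_2H=xy+G$. The vector field $D=q_1q_2\,\rmd/\rmd t$ is given by
\begin{equation}\label{D}
Dq_1=yq_1,\qquad Dq_2=xq_2,\qquad Dx=w-AG',\qquad Dy=w-BG'.
\end{equation}

\section{Case 1. Monomial potentials}\label{sec:c1}
Here $G=z$ and $V=q_1^{A-1}q_2^{B-1}$. In the coordinates $(q_1,q_2,x,y)$ the
commuting fields
\[
Y_{\lambda,\mu}=\lambda q_1\partial_{q_1}+\mu q_2\partial_{q_2}
+\tfrac12(A\lambda+B\mu)(x\partial_x+y\partial_y)
\]
satisfy $[Y_{\lambda,\mu},D]=\frac12(A\lambda+B\mu)D$. So they act on $\cR_N$.
The monomial $p_1^ip_2^jL^k$ of degree $n=i+j+k$ is their eigenvector, with
eigenvalue
\begin{equation}\label{wt}
\lambda(nA/2-i)+\mu(nB/2-j).
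\end{equation}

\subsection{Three obstructions}
\begin{lemma}\label{lem:rad}
For $k\in\N$ the potential $(q_1q_2)^{-k}$ is not super-integrable.
\end{lemma}
\begin{proof}
On a line with $q_2(0)=0$ we have $q_1q_2=t(L+Tt)$. A small circle around $t=0$
gives $\widehat V=2\pi\rmi\binom{-k}{k-1}T^{k-1}L^{1-2k}$. By
Lemma~\ref{lem:per}(a) the map $K\mapsto T^{k-1}L^{-2k}\{L,K\}$ sends a symbol
to zero or to a symbol of lower degree. So a power of $\{L,\cdot\}$ annihilates
$K$. The operator $\{L,\cdot\}$ is diagonal on the monomials $p_1^ip_2^jL^l$,
with eigenvalues $i-j$. Thus all symbols lie in $\C[T,L]$, and
Lemma~\ref{lem:count}(a) applies.
\end{proof}

\begin{lemma}\label{lem:irr}
If $A\notin\Q$ and $B\notin\Q$, then $V$ is not super-integrable.
\end{lemma}
\begin{proof}
The linear form \eqref{wt} now determines $(i,j,k)$. So $\cR_N$ has a basis of
joint eigenvectors, each of pure parity and with a monomial symbol. Such an
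eigenvector has the form $F=q_1^{-i}q_2^{-j}P(x,y,z)$, where $P$ is a polynomial
homogeneous for the weights $1,1,2$.

Divide $F$ by the highest possible power of $H$. Then $P_0=P(x,y,-xy)\neq0$, and
on $w=0$ equations \eqref{D} give
\[
xy\,(A\partial_x+B\partial_y)P_0=(iy+jx)P_0 .
\]
If $x^{l}$ is the lowest power of $x$ in $P_0$, we get $Al=i$. Hence $i=0$, and
likewise $j=0$. Again all symbols lie in $\C[T,L]$.
\end{proof}

The third obstruction uses Kovalevskaya exponents, in the spirit of \cite{Yo}.

\begin{lemma}\label{lem:kov}
Let $A,B\in\Q$ and $A\neq B$. If
\[
\Theta:=\frac{2(A+B-2)(A+B-2AB)}{(A-B)^2}>\frac14,
\]
then $V$ is not super-integrable.
\end{lemma}
\begin{proof}
Take a point $\mathbf m$ of the phase space at which $x,y,z$ have the values
\[
x_0=\frac{2(1-A)}{B-A},\qquad y_0=\frac{2(B-1)}{B-A},\qquad
z_0=\frac{2(2-A-B)}{(B-A)^2}\neq0 .
\]
There $w=2(A+B-2AB)/(B-A)^2\neq0$. So $E=H(\mathbf m)\neq0$, and $x,y,z$ are
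local coordinates on the level $H=E$.

Let $Y=Y_{y_0,x_0}$. Since $x_0+y_0=Ay_0+Bx_0=2$, we have $YH=0$ and $[Y,D]=D$.
By \eqref{D} the field $Y-D$ vanishes at $\mathbf m$, while $D(\mathbf m)\neq0$.
The linear part of $Y-D$ on the level is
\[
\begin{bmatrix}1-y_0&-x_0&A-1\\-y_0&1-x_0&B-1\\-Bz_0&-Az_0&0\end{bmatrix},
\]
with trace $0$ and determinant $-\Theta$. The vector $D(\mathbf m)$ has
eigenvalue $-1$. The other two eigenvalues have sum $1$ and product $\Theta$.
They are therefore $\kappa$ and $\bar\kappa$, with $\kappa$ not real.

Germs at $\mathbf m$ of first integrals of $D$ on the level form a ring
$\C\{u,v\}$, on which $Y$ acts as $Y-D$. Filter this ring by the order of
vanishing. On the quotients the eigenvalues of $Y$ are $a\kappa+b\bar\kappa$,
one for each monomial $u^av^b$. Such a number is real only if $a=b$, and then it
equals $a$.

By \eqref{wt} the eigenvalues of $Y$ on $\cR_N$ are real and of size $O(N)$. So
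the restriction of $\cR_N$ to the level has dimension $O(N)$. Its kernel is
$(H-E)\cR_{N-2}$, whence $\dim\cR_N=O(N^2)$.
\end{proof}

\subsection{Admissible exponents}
\begin{lemma}\label{lem:mon}
A super-integrable monomial with $AB\neq0$ appears in the table of
Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
On a generic line take the Pochhammer loop around the zeros of $q_1$ and $q_2$.
It is a commutator, so it is contractible in $(\C\setminus\{0\})^2$. We have
$\{L,V\}=(B-A)V$ and $\{p_1,V\}=(1-A)V/q_1$. Lemma~\ref{lem:per}(b) and
\eqref{poch} give
\begin{equation}\label{gam}
\frac{A-B}{\Gamma(1-A)\Gamma(1-B)\Gamma(A+B)}=0,\qquad
\frac{1}{\Gamma(1-A)\Gamma(1-B)\Gamma(A+B-1)}=0.
\end{equation}
By Lemma~\ref{lem:dual} the same holds for $(1/A,1/B)$.

Let $A=B$. Then both $A$ and $1/A$ lie in
$\N\cup\{\frac12\}\cup(-\frac12\N)$. So
$A\in\{\pm1,\pm2,\pm\frac12\}$. The negative values are excluded by
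Lemmas~\ref{lem:rad} and~\ref{lem:dual}, and the positive ones give rows 1
and~5. If $A=-B$, then Lemma~\ref{lem:irr} gives row~4. If $A=1$ or $B=1$, we
have row~1.

In the remaining cases \eqref{gam} says that one of the numbers $A$, $B$,
$-A-B$ lies in $\N$. So does one of $1/A$, $1/B$, $-1/A-1/B$. The monomials of
the table with $AB\neq0$ are permuted by the duality. Up to the duality and the
exchange of indices there are three possibilities, with $m,n\in\N$.

\emph{(i) $A=m\geq2$ and $1/B=n\geq2$.} The values $m=2$ and $n=2$ give rows 2
and~3. Let $m,n\geq3$. Then
\[
\Theta=2\Bigl(1-\frac{2(n-1)}{mn-1}\Bigr)\Bigl(1-\frac{2(m-1)}{mn-1}\Bigr)
>2\Bigl(1-\frac2m\Bigr)\Bigl(1-\frac2n\Bigr).
\]
The right-hand side is at least $1/3$ unless $m=n=3$, and in that case
$\Theta=1/2$. Lemma~\ref{lem:kov} excludes all these pairs.

\emph{(ii) $A=m\geq2$ and $1/A+1/B=-n$.} Here $B=-m/(mn+1)$ and
\[
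\Theta=2\cdot\frac{m^2n-2mn-2}{mn+2}\cdot\frac{n+2}{mn+2}.
\]
The value $m=2$ gives row 2, and $(m,n)=(3,1)$ gives row~6. For all other pairs
$mn(5m-12)\geq2m+12$, which means that the first fraction is at least $m/6$. The
second fraction exceeds $1/m$. So $\Theta>1/3$, and Lemma~\ref{lem:kov} applies.

\emph{(iii) $A+B=-m$ and $1/A+1/B=-n$.} Then $n^2(A-B)^2=(mn-2)^2-4$. This is a
square only for $mn=4$, that is, for $A=B$. Hence $A,B\notin\Q$, and
Lemma~\ref{lem:irr} applies.
\end{proof}

\begin{remark}
We did not start from the list of integrable monomials of \cite{CMP}. As quoted
in \cite[Theorem 2]{AAS}, that list does not contain $V=q_1^2q_2^{-2/3}$.
Differentiation shows that this potential has the quartic integral
\[
p_1^2H+12q_1q_2^{1/3}p_1p_2-9q_2^{4/3}p_2^2+12q_1^3q_2^{-1/3}.
\]
It is the case $m=n=3$ of (i), so it is integrable but not super-integrable.
\end{remark}

\section{Case 2. Potentials with $AB=0$}\label{sec:c2}
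We may assume that $B=0$. Then $V=f(q_1)/q_2$ with an arbitrary germ
$f\not\equiv0$. This includes the monomials left out in Lemma~\ref{lem:mon}.

\begin{lemma}\label{lem:B0}
If $f(q_1)/q_2$ is super-integrable, then $f$ is constant.
\end{lemma}
\begin{proof}
A small circle around the zero of $q_2$ gives $\widehat V=2\pi\rmi f(\xi)/p_1$,
where $\xi=L/p_1$. Hence
\[
\{p_1,\widehat V\}=-2\pi\rmi\,f'(\xi)/p_1,\qquad
\{L,\widehat V\}=-2\pi\rmi\,\bigl(\xi f'(\xi)+f(\xi)\bigr)/p_1 .
\]
By Lemma~\ref{lem:per}(b) the function $f$ is rational. If it is not constant,
it has a finite zero or pole. Rescale $q_1$ near this point. By
Lemma~\ref{lem:count}(c), the monomial $q_1^{A-1}/q_2$ is super-integrable for
some integer $A\neq1$. The value $A=0$ is excluded by Lemma~\ref{lem:rad}. For
$A<0$ and for $A\geq3$ we have $\Theta=2(A-2)/A\geq2/3$, and
Lemma~\ref{lem:kov} applies.

It remains to exclude $q_1/q_2$. Its dual is, up to a factor,
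$U=q_1^{-1/2}e^{q_2}$, and $\{p_2,U\}=-U$. If $U$ were super-integrable,
Cramer's rule applied to \eqref{chain} would give
\[
\Delta\,U=\{R,T\}.
\]
Here $\Delta\neq0$ is a form in $p_1,p_2,L$, and $R$ is polynomial in the
momenta. Applying $\partial_{q_2}-1$ replaces $\Delta$ by
$-p_2\partial_L\Delta$. So we may assume that $\Delta=\Delta(p_1,p_2)\neq0$.

The linear map
$c(q)p_1^ip_2^j\mapsto\partial_{q_1}^i(-\partial_{q_2})^jc$ annihilates
$\{R,T\}=p_2R_{q_1}+p_1R_{q_2}$. Hence
$\Delta(\partial_{q_1},-1)\,q_1^{-1/2}=0$. This is impossible, because the
derivatives of $q_1^{-1/2}$ are linearly independent.
\end{proof}

\section{Case 3. Potentials with an arbitrary function}\label{sec:c3}
In this section $AB\neq0$, $A\neq\pm B$, and system \eqref{ham} is assumed to be
super-integrable. By Lemma~\ref{lem:rad} the function $G$ is not constant. We use
the coordinates $(\zeta,\phi,\rho,\sigma)$, where
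\[
\phi=\frac{\ln q_1}{2B}-\frac{\ln q_2}{2A},\qquad \sigma=Bx+Ay .
\]
In them $\{\cdot,\rho\}=\partial_\phi$. Put $g=4AB\,G$. On the level $H=0$ we
have
\begin{equation}\label{zero}
\sigma^2=\rho^2-g(\zeta),\quad D\rho=0,\quad D\zeta=\sigma,\quad
D\sigma=-\frac{g'}2,\quad D\phi=-\frac{\rho}{2AB}.
\end{equation}

\subsection{Equation for the function $G$}
Sums of square roots similar to the one below occur for super-integrable metrics
with a Killing vector, see \cite{Va}.

\begin{lemma}\label{lem:ode}
There are a polynomial $\Pi$, distinct numbers $e_1,\dots,e_r$ with $r\geq0$,
and non-zero polynomials $\Pi_1,\dots,\Pi_r$ such that
\begin{equation}\label{Phi}
\frac{g}{g'}=\Phi(g):=\Pi(g)+\sum_{j=1}^r\frac{1}{\sqrt{e_j-g}}\,
\Pi_j\Bigl(\frac1{e_j-g}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{rho} the operator $\partial_\phi$ acts on the restriction of $\cR_N$
to $H=0$. A restricted integral which it annihilates is a function of $\rho$.
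By Lemma~\ref{lem:count}(b) the action is thus non-zero for large $N$. By the
Jordan normal form there is a non-zero restricted integral of one of the forms
\[
e^{\nu\phi}P\quad(\nu\neq0),\qquad\qquad P+\phi P_0\quad(P_0\neq0,\ DP_0=0).
\]
Here $P$ and $P_0$ are polynomials in $\rho,\sigma$ with coefficients
holomorphic in $\zeta$. Put $\Omega=2AB\,\nu^{-1}\ln P$ in the first case and
$\Omega=2AB\,P/P_0$ in the second. Then $D\Omega=\rho$.

Let $\zeta$ vary in a small generic disc. The restriction $\eta$ of $\rmd\Omega$
to the conic $\sigma^2=\rho^2-g(\zeta)$ is a rational $1$-form. The zero set of
$P$ in the first case, and of $P_0$ in the second, is invariant under $D$. So
the finite poles of $\eta$ lie at values $\rho=\rho_j$ independent of $\zeta$,
and $\sigma\neq0$ there.

At fixed $\rho$ we have $\partial_\zeta\Omega=\rho/\sigma$, and so
$\partial_\zeta\eta=\rmd(\rho/\sigma)$. This form is holomorphic at
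$\rho=\rho_j$ and at both points at infinity. Hence the principal parts of
$\eta$, in the local parameters $\rho-\rho_j$ and $1/\rho$, do not depend
on~$\zeta$.

We apply the residue theorem to $(\rho/\sigma)\,\eta$.
\begin{itemize}
\item At the two points with $\sigma=0$ the field $D$ is tangent to the conic.
There $\eta=-2\rho\,\rmd\sigma/g'$, so each residue is $-2\rho^2/g'=-2g/g'$.
\item At $\rho=\rho_j$ we expand $\rho(\rho^2-g)^{-1/2}$ in powers of
$\rho-\rho_j$. The residue is a finite combination of the functions
$(\rho_j^2-g)^{-k-1/2}$, $k\geq0$, with constant coefficients.
\item At infinity we expand $(1-g/\rho^2)^{-1/2}$. The residue is a polynomial
in $g$.
\end{itemize}
The sum of all residues is zero, and this is \eqref{Phi}.
\end{proof}

\subsection{Singularities of the function $G$}
\begin{lemma}\label{lem:curve}
Let a continuation of $g$ have, at a finite point $\zeta_0$, a convergent Puiseux
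expansion whose first non-constant term is $c(\zeta-\zeta_0)^\mu$ with $\mu<1$.
Then $\mu\in\{-\frac12,-\frac32,\dots\}$.
\end{lemma}
\begin{proof}
Take a point of the curve $\zeta=\zeta_0$ and the tangent line with velocity
$(Bq_1,-Aq_2)$. At this point $\rmd^2\zeta/\rmd t^2=-AB(A+B)\neq0$. So there are
nearby parallel lines on which
\[
\zeta-\zeta_0=c_1(\varepsilon^2-t^2)+O(\varepsilon^3)
\quad\text{for } |t|\leq2\varepsilon,\qquad c_1\neq0 .
\]
Take a figure eight around the two zeros of $\zeta-\zeta_0$. This function has
winding number zero along it. So the loop is contractible in the domain
$0<|\zeta-\zeta_0|<\delta$, $|\phi-\phi_0|<\delta$, in which $V$ continues along
every path. Lemma~\ref{lem:per}(b) gives $\oint V_{q_1}\,\rmd t=0$.

The leading term of $V_{q_1}$ is a non-zero multiple of
$(\zeta-\zeta_0)^{\mu-1}$. Replace $t$ by $\varepsilon t$, divide by
$\varepsilon^{2\mu-1}$, and let $\varepsilon\to0$. We find that integral
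\eqref{eight} vanishes. As $\mu<1$, the number $\mu+\frac12$ is a pole
of~$\Gamma$.
\end{proof}

\begin{lemma}\label{lem:two}
After multiplying $(A,B)$ by a constant, $G=c_1z+c_2z^2$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the compact Riemann surface of the field
$\C(g,\sqrt{e_1-g},\dots,\sqrt{e_r-g})$. It covers the $g$-sphere with degree
$2^r$. For $r\geq1$ it has $2^{r-1}$ points over $g=\infty$, each with local
parameter $g^{-1/2}$. Put $\omega=\Phi\,\rmd g/g\neq0$. By \eqref{Phi}, inversion
of $\zeta=\int\omega$ continues $g(\zeta)$ along paths on $\mathcal C$.

First, $\Pi\neq0$. Otherwise, at a point over infinity $\Phi$ would be a non-zero
series in positive odd powers of $g^{-1/2}$. Then $\zeta$ would have a finite
limit $\zeta_0$, and $g\sim c(\zeta-\zeta_0)^{-2/(2k+1)}$ for some integer
$k\geq0$. This contradicts Lemma~\ref{lem:curve}. Hence $\omega$ has a pole at
every point over infinity.

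Next, $\omega$ has no zeros. Over $g=e_j$ the simple zero of $\rmd g$ is
cancelled by a pole of $\Phi$. At any other finite point $g-g_0$ is a local
parameter. A zero of $\omega$ there would give
$g-g_0\sim c(\zeta-\zeta_0)^{1/k}$ with $k\geq2$, again contrary to
Lemma~\ref{lem:curve}.

It follows that $\mathcal C$ is a sphere, and that the orders of the poles of
$\omega$ add up to two. Suppose $r\geq2$. Then $\omega$ has exactly two poles,
both simple and both over infinity, so $\Pi$ is a non-zero constant. But the
trace $2^r\Pi\,\rmd g/g$ of $\omega$ then has a pole at $g=0$, which is a
contradiction. Hence $r\leq1$, and $g$ has a single pole, of order at most two.

If $\omega$ has a double pole, then $\zeta$ is a global coordinate on
$\mathcal C$, and $G$ is a polynomial in $\zeta$. If it has two simple poles,
then some $e^{c\zeta}$ is a global coordinate with its pole at the pole of $g$.
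Rescaling $(A,B)$ we make $c=1$, and then $G=c_0+c_1z+c_2z^2$.

A rescaling of $q_1$ shifts $\zeta$. If $G$ is a polynomial in $\zeta$, or if
$c_0\neq0$, such rescalings give the limit potential $1/(q_1q_2)$. This
contradicts Lemmas~\ref{lem:count}(c) and~\ref{lem:rad}.
\end{proof}

\subsection{Sums of two monomials}
If $c_1c_2=0$, then Lemma~\ref{lem:mon} applies. So the next lemma completes the
proof of necessity in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:bin}
If $c_1c_2\neq0$, then $V$ belongs to row 2 of the table.
\end{lemma}
\begin{proof}
We first show that $\chi=1/A+1/B$ is an integer. After a rescaling
$g=2z-z^2$. Let $\tau$ be the time of $D$ and let $u=1/z$. By \eqref{zero},
$(Du)^2=1-2u+\rho^2u^2$ on $H=0$. The solutions
\[
u=\frac{1-\sqrt{1-\rho^2}\,\cosh\rho\tau}{\rho^2},\qquad
\phi=\phi_0-\frac{\rho\tau}{2AB},
\]
with small $\rho\neq0$ fill an open part of this level. As $\rho\to0$ we have
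$u\to(1-\tau^2)/2$.

Let $\tau$ run over a figure eight around $\pm1$. Then $\zeta=-\ln u$ returns to
its initial value. So we get a closed loop in the space $\C^4$ with coordinates
$(\zeta,\phi,\rho,\sigma)$, where all integrals are single-valued. By
Lemma~\ref{lem:count}(b), $H$ and two other integrals are coordinates on a
transversal to a generic such solution. Hence the loop lifts to closed loops on
all nearby phase curves.

On these loops \eqref{rho} gives $0=\oint\rmd\rho=(B-A)H\oint\rmd t$. Thus
$\oint\rmd t=0$ for $H\neq0$, and by continuity also for $H=0$. But
\[
\rmd t=q_1q_2\,\rmd\tau=u^{-\chi/2}e^{(B-A)\phi}\,\rmd\tau .
\]
Letting $\rho\to0$ we obtain $\oint(1-\tau^2)^{-\chi/2}\rmd\tau=0$. By
\eqref{eight}, $\chi\in\Z$.

By Lemma~\ref{lem:count}(c) each of the two terms of $V$ is super-integrable. So,
by Lemma~\ref{lem:mon}, each of $(A,B)$ and $(2A,2B)$ is, up to order, one of
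\begin{equation}\label{list}
(1,b);\qquad(2,b),\ b\in\Sigma;\qquad(\tfrac12,b),\ \tfrac1b\in\Sigma;\qquad
(3,-\tfrac34);\qquad(\tfrac13,-\tfrac43).
\end{equation}
Suppose that $A\neq1$ and $B\neq1$. The conditions $\chi\in\Z$ and $A\neq-B$
leave only the pairs $(2,-\frac2{2n-1})$ and $(3,-\frac34)$. Their doubles are
not in \eqref{list}. So we may assume that $A=1$. Then $(2,2B)$ is in
\eqref{list}. Since $1,\frac12\in\Sigma$ and $B\neq1$, this means that
$b=2B\in\Sigma$. This is row 2.
\end{proof}

\section{Additional first integrals}\label{sec:suf}
We now check that every potential in the table is super-integrable.

For row 1 the additional integrals are $p_1$ and
$q_1p_1^2-q_2H+\int V\rmd q_2$.

For row 2 we have $\dot q_2=p_1$ and $\dot p_1=-q_2^{b-1}$. So
$I=p_1^2/2+q_2^b/b$ is an integral, and the function
\[
\theta=-\int_0^{p_1}\bigl(bI-\tfrac b2p^2\bigr)^{1/b-1}\rmd p
\]
satisfies $\dot\theta=1$. By \eqref{rho} with $(A,B)=(2,b)$, the function
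$J=\rho-(b-2)H\theta$ is conserved. If $1/b=n\in\N$, then $\theta$ is a
polynomial in $p_1$ and $I$. If $1/b=\frac12-n$, then $I^n\theta/q_2$ is such a
polynomial. So $J$ or $I^nJ$ is polynomial in the momenta. The functions $H,I,J$
are independent, because $I$ and $\theta$ depend only on $(q_2,p_1)$, while
$\partial(H,\rho)/\partial(q_1,p_2)=-2bI\neq0$. For $c=0$ this is the argument of
\cite[Section 7]{MPT}. Superpositions of super-integrable pseudo-Euclidean
potentials were also studied in \cite{CS}.

Row 3 is dual to row 2 with $c=0$. For row 4 with $b>0$, polynomial integrals are
constructed in \cite[Section 8]{MPT}, and the exchange of indices replaces $b$ by
$-b$. Row 5 consists of the oscillator and the Kepler problem. The first potential
of row 6 is the example of \cite[Section 9]{MPT}, and the second is its dual.
Theorem~\ref{thm:main} is proved.

\begin{remark}
In the notation $d=b-1$ of \cite{MPT}, row 4 includes all rational $d<-1$, for
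which polynomial super-integrability was left open there. The value $d=-1$ must
be removed, by Lemma~\ref{lem:rad}. The potential $q_1^2q_2^{-7/4}$ is listed in
\cite{MPT} only as integrable.
\end{remark}

\section{Super-integrable systems with higher order integrals}\label{sec:hi}
Theorem~\ref{thm:main} shows that class \eqref{ham} has no infinite
super-integrable family without additional quadratic integrals. We now modify
rows 3 and 2 so as to obtain such families.

\subsection{Natural systems with three degrees of freedom}
We couple a potential of the type of row 3 to a new coordinate. This coordinate
enters linearly, as in the system of \cite{PW}. Let
\begin{equation}\label{h3}
H=p_1p_2+\frac12p_3^2+\frac{q_3+W(q_2)}{s},\qquad s=\sqrt{2q_1}.
\end{equation}

\begin{theorem}\label{thm:3d}
For every polynomial $W$ of degree $d\geq4$ system \eqref{h3} has five
functionally independent integrals. Their degrees are $2$, $3$, $4$, at most
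$4d-3$ and at most $4d-2$. Every integral of degree at most two has the form
$c_1H+c_2$.
\end{theorem}
\begin{proof}
Put $\tau=-p_3$, $r=sp_1$ and $D=s\,\rmd/\rmd t$. The equations of motion are
triangular:
\[
D\tau=1,\qquad Dr=H-\tfrac12\tau^2,\qquad Dq_2=r,\qquad Dp_2=-W'(q_2),\qquad
Ds=p_2 .
\]
Hence we have the integrals
\begin{align*}
I_1&=r-H\tau+\tfrac16\tau^3,&
I_3&=p_2+\int_0^\tau W'(Q(t))\,\rmd t,\\
I_2&=q_2-I_1\tau-\tfrac12H\tau^2+\tfrac1{24}\tau^4,&
I_4&=s-\tau p_2-\int_0^\tau t\,W'(Q(t))\,\rmd t,
\end{align*}
where $Q(t)=I_2+I_1t+\frac12Ht^2-\frac1{24}t^4$, so that $Q(\tau)=q_2$. They are
polynomial in the momenta, with the stated degrees. On $\tau=0$ they reduce to
$r,q_2,p_2,s$. So they are independent together with $H$.

The square of a linear integral is a quadratic integral of rank one. It is
therefore enough to consider even integrals
\[
F=a\,p_3^2+Xp_3+Z .
\]
Here $a=a(q)$, $X$ is a linear form in $p_1,p_2$, and $Z$ is a quadratic form in
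$p_1,p_2$ plus a function of $q$. The quadratic part of $F$ is a Killing tensor,
so its coefficients are polynomials in $q$ of degree at most two. Let
$\delta=\delta_0+q_3\delta_1$, where
\[
\delta_0=p_2\partial_{q_1}+p_1\partial_{q_2}+Ws^{-3}\partial_{p_1}
-W's^{-1}\partial_{p_2},\qquad \delta_1=s^{-3}\partial_{p_1}.
\]
Collecting powers of $p_3$ in $\dot F=0$ we get
\[
\partial_{q_3}a=0,\qquad\partial_{q_3}X=-\delta a,\qquad
\partial_{q_3}Z=2a/s-\delta X,\qquad\delta Z=X/s .
\]
Subscripts on $a$, $\xi$, $\eta$ will denote derivatives in $q_1,q_2$. The first
three equations give $X=X_0-q_3\delta_0a$, with $X_0=\xi p_1+\eta p_2$, and
$Z=\sum_{j=0}^3q_3^jZ_j$, with
\[
Z_1=2a/s-\delta_0X_0,\qquad 2Z_2=\delta_0^2a-\xi s^{-3},\qquad 3Z_3=a_2s^{-3}.
\]
We expand the fourth equation in powers of $q_3$ and of the momenta.

The coefficient of $q_3^3p_2$ gives $8q_1a_{12}=3a_2$. As $a$ is a polynomial,
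$a_2=0$. The coefficient of $q_3^2p_1$ then gives $5\xi_2=-2q_1a_1W''$.
Comparing degrees we get $a_1=\xi_2=0$. Subtracting a multiple of $H$ we make
$a=0$. Now the coefficient of $q_3^2p_2$ gives
\[
\eta_2=-\frac32\xi_1+\frac{3\xi}{4q_1}.
\]
The coefficient of $q_3$ gives $\delta_0^2X_0=\delta_1Z_0$. Its cubic terms yield
$\eta_{11}=0$ and $\xi_{11}+2\eta_{12}=0$. Altogether
\[
\xi=cq_1,\qquad\eta=c'+c''q_1-\tfrac34cq_2 .
\]
The term linear in $p_2$ of the same equation shows that
\[
-\tfrac14cW+\bigl(c'-5c''q_1-\tfrac34cq_2\bigr)W'
\]
is the coefficient of $p_1p_2$ in $Z_0$. So it has degree at most two. Since
$d\geq4$, we obtain in turn $c''=0$, $(1+3d)c=0$ and $c'=0$.

Thus $F=Z_0$ and $\delta_1Z_0=\delta_0Z_0=0$. Hence $Z_0=\kappa p_2^2+f(q_1)$,
where $\kappa$ is constant and $f'=2\kappa W'(q_2)/s$. This forces $\kappa=0$,
and $F$ is constant.
\end{proof}

We do not claim that the degrees of $I_3$ and $I_4$ are the lowest possible.

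\subsection{Planar systems with both integrals of arbitrarily high degree}
In row 2 the variables $(q_2,p_1)$ form a closed subsystem. A constant magnetic
field keeps this property but changes the degree of the integral of the
subsystem. Let
\begin{equation}\label{hm}
H=H_0+q_2^k,\qquad H_0=p_1p_2+(M-2)q_1p_1-(M-1)q_1q_2 .
\end{equation}
For $M>2$ this Hamiltonian is not natural. The closest result known to us is
\cite[Section 7]{SM}, where exceptional potentials in a rotating frame are shown
to be super-integrable. What matters below is the resonance $1:(1-M)$ and the
lower bound for the degree.

\begin{theorem}\label{thm:mag}
Let $M,k\geq3$ be integers such that $M$ does not divide $k$. System \eqref{hm}
has three functionally independent integrals of degrees $2$, $M$ and $k$. Every
integral of degree less than $\min(M,k)$ is a polynomial in $H$.
\end{theorem}
\begin{proof}
Put $m=M-1$, $u=p_1+mq_2$ and $v=p_1-q_2$. Then $\dot u=u$, $\dot v=-mv$ and
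$q_2=(u-v)/M$. So the polynomial
\[
S=\frac1{M^k}\sum_{j=0}^k\binom kj\frac{u^{k-j}(-v)^j}{k-Mj}
\]
satisfies $\dot S=\{S,H_0\}=q_2^k$. Its coefficient of $p_1^k$ is a $k$-th finite
difference, equal to $(-1)^kk!/\prod_{j=0}^k(k-Mj)\neq0$. Since $\dot L=kq_2^k$,
the functions
\[
I=u^{m}v,\qquad J=L-kS
\]
are integrals of degrees $M$ and $k$. The function $I$ depends only on
$(q_2,p_1)$, and $\partial(H,J)/\partial(q_1,p_2)=-uv$. So $H,I,J$ are
independent.

For the lower bound note first that every integral is a polynomial in all the
variables. This follows by descending induction on its homogeneous parts, from
the finite type property recalled in Section~\ref{sec:gen}. Give $q_2,p_1$ weight
$1$ and $q_1,p_2$ weight $-1$. Then $H_0$ and $L$ have weight zero.

Let $\bar u=p_2-q_1$ and $\bar v=p_2+mq_1$. The linear functions
$u,v,\bar u,\bar v$ are eigenvectors of $\{\cdot,H_0\}$ with eigenvalues
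$1,-m,-1,m$. Moreover $u\bar u=H_0-mL$ and $v\bar v=H_0+L$. The monomial
$u^av^b\bar u^c\bar v^e$ commutes with $H_0$ if and only if $a-c=m(b-e)$, and then
its weight is $M(b-e)$. So a non-zero integral of $H_0$ of pure weight has these
properties:
\begin{itemize}
\item its weight is divisible by $M$;
\item if its weight is not zero, it is divisible by $u^mv$ or by
$\bar u^m\bar v$, and hence its degree is at least $M$;
\item if its weight is zero, it is a polynomial in $H_0$ and $L$.
\end{itemize}

Let $F\neq0$ be an integral of $H$ of degree $N<\min(M,k)$. Its part of lowest
weight is an integral of $H_0$ of degree less than $M$. So this part has weight
zero and equals some $f(H_0,L)$. Since $T$ and $L$ are algebraically independent,
$f(H,L)$ has the same degree as $f(H_0,L)$. Hence $F_1=F-f(H,L)$ has degree at
most $N$ and only positive weights, and
\[
\dot F_1=-kq_2^k\,f_L(H,L).
\]
Let $R$ be the part of $F_1$ of weight $k$. The part of weight $k$ of the last
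equation says that $R+kSf_L(H_0,L)$ commutes with $H_0$. As $M$ does not divide
$k$, this sum is zero. But $\deg R<k=\deg S$, so $f_L=0$.

Therefore $F_1$ is an integral of degree at most $N$ with only positive weights.
We have seen that the lowest weight of a non-zero integral of this degree is
zero. So $F_1=0$ and $F=f(H)$.
\end{proof}

For instance, for $k=M+1$ we obtain for every $M\geq3$ a real polynomial
Hamiltonian on the Minkowski plane with integrals of degrees $2$, $M$, $M+1$ and
with no additional integral of lower degree.

\appendix
\section{Appendix. Euler integrals}
Below $\doteq$ means equality up to a non-zero factor. The Pochhammer loop is the
commutator of simple loops around $t=0$ and $t=1$. For all $a,b\in\C$ the
integral over it is
\begin{equation}\label{poch}
\oint t^{a-1}(1-t)^{b-1}\rmd t\doteq\frac1{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)},
\end{equation}
see \cite[\S12.43]{WW}. The figure eight goes around $t=1$ and $t=-1$ in opposite
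directions. For all $\mu\in\C$ the integral over it is
\begin{equation}\label{eight}
\oint(1-t^2)^{\mu-1}\rmd t\doteq\frac1{\Gamma(1-\mu)\Gamma(\mu+\frac12)}.
\end{equation}
Indeed, for $\operatorname{Re}\mu>0$ the loop can be contracted onto $[-1,1]$.
This gives $(1-e^{2\pi\rmi\mu})\sqrt\pi\,\Gamma(\mu)/\Gamma(\mu+\frac12)$, up to a
non-zero factor. The reflection formula and analytic continuation in $\mu$ yield
\eqref{eight}.

\end{document}
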